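\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title[Separable equivalence is undecidable]{Separable equivalence of finite dimensional algebras is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

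\begin{document}

\begin{abstract}
We define an index, taking the values allowed by Jones' theorem, for a class of finite dimensional algebras which includes path algebras and incidence algebras. It is monotone under separable division, and we describe the case of equality. We deduce that separably equivalent connected bipartite path algebras are always linked by a biseparable Frobenius bimodule. We also deduce that, over any field, no algorithm decides whether two finite dimensional algebras $A$ and $B$ are separably equivalent, or whether some matrix ring over $B$ is a biseparable extension of $A$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Separable extensions of noncommutative rings go back to Hirata and Sugano \cite{HS}. Those which are also split and Frobenius were studied by Kadison \cite{K95,K99} as an algebraic counterpart of the finite index subfactors of Jones \cite{Jones}. By making the two rings play the same role, he arrived at separable equivalence, a weakening of Morita equivalence. This relation entered the representation theory of finite dimensional algebras with the work of Linckelmann \cite{Lin} and of Bergh and Erdmann \cite{BE}. It preserves global dimension \cite{K95}, as well as complexity and representation type \cite{Pea}. See \cite{K19} for a general account and \cite{Jon} for a related notion.

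Caenepeel and Kadison \cite{CK} asked whether the Frobenius condition is redundant, that is, whether every biseparable extension is Frobenius. G\'omez-Torrecillas, Lobillo, Navarro and S\'anchez-Hern\'andez \cite{GLNS} showed that it is not, by means of explicit criteria for Ore extensions. So there are several kinds of separable links between two rings, and one would like to know when a link of each kind exists. Criteria like those of \cite{GLNS} test a given extension. The difficulty in the existence problem is that the linking bimodules are unknown, may be arbitrarily large, and need not be Frobenius.

We prove that the existence problem is algorithmically unsolvable (Theorem \ref{main}). This holds over every field, with or without the Frobenius condition, for bimodules and for extensions, and already for algebras of global dimension at most two whose radical has cube zero. To control arbitrary bimodules we introduce a numerical invariant of separable equivalence, an analogue of the Jones index, and we analyze the case of two equal indices. The same analysis shows that the Frobenius condition can be recovered for the path algebras of connected bipartite graphs (Theorem \ref{bipartite} and Corollary \ref{irreducible}).

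Three ingredients come from elsewhere. The use of graph norms and Perron--Frobenius weights follows \cite{GHJ}, and the linear data of section \ref{sec:frob} are a nonunitary form of Ocneanu's connections \cite{Ocn}. The source of undecidability is a theorem of Slobodskoi \cite{Slo}, in the form given by Bridson and Wilton \cite{BW}. Finally, the idea of detecting a group element through a relation with a scalar right hand side is familiar from Slofstra's work on linear system games \cite{Slof}.

Section \ref{sec:prelim} fixes the terminology and states the problem. The index is studied in section \ref{sec:index} and the case of equality in section \ref{sec:frob}. In section \ref{sec:twist} we relate separable division between twisted incidence algebras to matrix equations, and section \ref{sec:answer} contains the main theorem.

\section{Preliminaries}\label{sec:prelim}

Algebras and modules are finite dimensional over a field $\field$, which acts centrally on bimodules. An extension $A\subseteq C$ is \emph{split} if $A$ is a direct summand of the $A$-bimodule $C$, and \emph{separable} if the multiplication $C\otimes_AC\to C$ splits as a map of $C$-bimodules. It is \emph{biseparable} if it is split and separable and $C$ is projective over $A$ on both sides. It is \emph{Frobenius} if there are an $A$-bimodule map $F:C\to A$ and elements $x_i,y_i\in C$ with
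\begin{equation}\label{dualbases}
\sum_i x_iF(y_ic)=c=\sum_iF(cx_i)y_i\qquad(c\in C).
\end{equation}
In that case $\sum_i x_i\otimes y_i$ commutes with $C$, so the extension is separable whenever $\sum_i x_iy_i$ is a nonzero scalar. See \cite{K99}.

Following \cite{BE,K19}, $A$ \emph{separably divides} $B$ if there are a $B$-$A$-bimodule $M$ and an $A$-$B$-bimodule $N$, each projective on both sides, such that the bimodule $A$ is a direct summand of $N\otimes_BM$. Two algebras are \emph{separably equivalent} if each separably divides the other. By taking direct sums, one pair $M,N$ then serves for both divisions. They are \emph{symmetrically separably equivalent} if, moreover, $M$ can be chosen to be a \emph{Frobenius bimodule}, which means that $\Hom_B(M,B)\cong\Hom_A(M,A)$ as bimodules. By \cite[\S5]{K19}, this amounts to the existence of a biseparable Frobenius bimodule between $A$ and $B$. If $M_h(B)$ is a biseparable extension of $A$, then $A$ and $B$ are separably equivalent, and symmetrically so if the extension is Frobenius.

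\begin{problem}\label{problem}
Can one decide, from the structure constants of two algebras, whether they are linked in any one of these ways?
\end{problem}

We shall work with the following algebras. Let $A$ have radical $J_A$, with $A/J_A$ a product of copies of $\field$. Fix a complete set of orthogonal primitive idempotents $e_i$, whose indices we call vertices. A vertex $s$ is a \emph{source} if $e_sA=\field e_s$, and a vertex $t$ is a \emph{sink} if $Ae_t=\field e_t$. The letters $s$ and $t$ are reserved for sources and sinks. The \emph{sink part} of a left module $U$ is $\bigoplus_te_tU$.

\begin{definition}
The algebra $A$ is \emph{admissible} if no vertex is both a source and a sink, and for each nonzero $a\in A$ there are $s,t$ with $e_tAaAe_s\neq0$. Its \emph{index} is
\[
\ind(A)=\|G_A\|^2,\qquad G_A=(\dim e_tAe_s)_{t,s},
\]
that is, the largest eigenvalue of $G_AG_A^{\mathsf T}$.
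\end{definition}

Path algebras of acyclic quivers and incidence algebras of posets are admissible, provided that there are no isolated vertices. The opposite of an admissible algebra is admissible with the same index, and its sources and sinks are interchanged. By Kronecker's theorem \cite[\S1.1]{GHJ}, the index lies in
\[
\{4\cos^2(\pi/n)\mid n\geq3\}\cup[4,\infty).
\]

Choose a basis of each $e_tAe_s$, and regard each basis element $\alpha$ as an edge from $s(\alpha)=s$ to $t(\alpha)=t$. This defines a bipartite graph $\Gamma_A$. We call $A$ \emph{bipartite} if it is the path algebra of $\Gamma_A$.

Recall that a module is torsionless if it embeds in a projective module.

\begin{lemma}\label{torsionless}
Let $A$ be admissible and let $U$ be a torsionless left $A$-module.
\begin{enumerate}
\item Every nonzero submodule of $U$ has nonzero sink part.
\item The homomorphisms from $U$ to the modules $Ae_s$ have no common kernel.
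\item The multiplication $\bigoplus_sAe_s\otimes_\field e_sU\to U$ is a split monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) hold for $U=A$ by admissibility, and they pass to direct sums and submodules. Statement (3) holds for $U=Ae_i$, because $e_sAe_i=0$ unless $i=s$, so it holds for every projective $P$. If $U\subseteq P$, then $\bigoplus_sAe_s\otimes e_sU$ is a summand of $\bigoplus_sAe_s\otimes e_sP$, hence of $P$, hence of $U$.
\end{proof}

\section{Comparing indices}\label{sec:index}

In this section and the next one, $A$ and $B$ are admissible and $A$ separably divides $B$ through $M$ and $N$. We fix $\xi\in N\otimes_BM$ and a bimodule map $E:N\otimes_BM\to A$ with
\[
a\xi=\xi a\quad(a\in A),\qquad E(\xi)=1.
\]
Sources and sinks of $B$ are denoted by $s'$ and $t'$.

Put $N^*=\Hom_B(N,B)$. Since $N_B$ is projective, $N\otimes_BM\cong\Hom_B(N^*,M)$, and $\xi$ corresponds to the $B$-$A$-bimodule map
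\[
\theta:N^*\to M,\qquad\theta(f)=(f\otimes1)(\xi).
\]
Let $L=\im\theta$ and $L^\vee=\Hom_B(L,B)$, with $(a\lambda b)(l)=\lambda(la)b$. Composition with $\theta$ embeds $L^\vee$ in $\Hom_B(N^*,B)=N$. We regard $L^\vee$ as a subbimodule of $N$, so that
\begin{equation}\label{identify}
f(\lambda)=\lambda(\theta(f))\qquad(f\in N^*,\ \lambda\in L^\vee).
\end{equation}
In particular, both $L$ and $L^\vee$ are torsionless on each side. Set
\[
X_{t't}=e_{t'}Le_t,\qquad Y_{ss'}=e_sL^\vee e_{s'}=\Hom_B(Le_s,Be_{s'}),
\]
and consider the linear maps
\begin{align}
\bigoplus_tX_{t't}\otimes e_tAe_s&\longrightarrow e_{t'}Le_s\longrightarrow\bigoplus_{s'}\Hom_\field(Y_{ss'},e_{t'}Be_{s'}),\label{first}\\
\bigoplus_se_tAe_s\otimes Y_{ss'}&\longrightarrow\Hom_B(Le_t,Be_{s'})\longrightarrow\bigoplus_{t'}\Hom_\field(X_{t't},e_{t'}Be_{s'}).\label{second}
\end{align}
The maps on the left are multiplications. Those on the right are evaluation and restriction, respectively.

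\begin{theorem}\label{monotone}
We have $\ind(A)\leq\ind(B)$. Hence separably equivalent admissible algebras have the same index. If $\ind(A)=\ind(B)$ and both $\Gamma_A$ and $\Gamma_B$ are connected, then the four maps in \eqref{first} and \eqref{second} are bijective.
\end{theorem}

\begin{proof}
The multiplications are injective by Lemma \ref{torsionless}(3), applied to the right $A$-module $e_{t'}L$ and to the left $A$-module $L^\vee e_{s'}$. Evaluation is injective by Lemma \ref{torsionless}(2). Restriction is injective by Lemma \ref{torsionless}(1), applied to the image of a homomorphism. So the matrices $\mathbf x=(\dim X_{t't})_{t',t}$ and $\mathbf y=(\dim Y_{ss'})_{s',s}$ satisfy, entry by entry,
\begin{equation}\label{ineq}
\mathbf xG_A\leq G_B\mathbf y,\qquad\mathbf yG_A^{\mathsf T}\leq G_B^{\mathsf T}\mathbf x.
\end{equation}
Since $E(\xi e_t)=e_t$, we have $Le_t\neq0$, so no column of $\mathbf x$ vanishes. Let $v\geq0$ be an eigenvector of $G_AG_A^{\mathsf T}$ for the eigenvalue $\ind(A)$. Then $\mathbf xv$ is nonnegative and nonzero, and \eqref{ineq} gives
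\[
\ind(A)\,\mathbf xv\leq G_BG_B^{\mathsf T}\mathbf xv.
\]
The scalar product with $\mathbf xv$ yields $\ind(A)\leq\ind(B)$.

Now suppose that both graphs are connected and both indices are $\delta^2$, with $\delta>0$. Give the vertices of the two graphs positive Perron--Frobenius weights $\omega$. Thus the weights of the neighbours of a vertex $i$, counted with multiplicity, add up to $\delta\omega_i$. Put
\[
|\mathbf x|=\sum\omega_{t'}\omega_t\mathbf x_{t't},\qquad|\mathbf y|=\sum\omega_{s'}\omega_s\mathbf y_{s's}.
\]
Summing the first inequality in \eqref{ineq} with weights $\omega_{t'}\omega_s$ gives $\delta|\mathbf x|\leq\delta|\mathbf y|$. Summing the second with weights $\omega_{s'}\omega_t$ gives $\delta|\mathbf y|\leq\delta|\mathbf x|$. So equality holds in every entry of \eqref{ineq}.
\end{proof}

\begin{example}
The Kronecker algebra with $n$ arrows has index $n^2$. These algebras are therefore pairwise separably inequivalent, although for $n\geq3$ all of them are wild and hereditary.
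\end{example}

\section{Extracting Frobenius bimodules}\label{sec:frob}

We now assume that $\Gamma_A$ and $\Gamma_B$ are connected, that $\ind(A)=\ind(B)=\delta^2$, and that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $B$ is bipartite and $\delta>1$.
\item[(b)] For every vertex $j$ of $B$ which is not a sink, and every sink $t'$, there is a source $s'$ with $e_{t'}Be_{s'}\neq0=e_jBe_{s'}$. The same holds in $B^{op}$.
\end{enumerate}
Edges of $\Gamma_A$ are denoted by $\alpha$, and edges of $\Gamma_B$ by $\beta$.

\begin{lemma}\label{ends}
The following statements hold.
\begin{enumerate}
\item $Le_t=\bigoplus_{t'}X_{t't}$. In particular, $e_tL^\vee e_{t'}$ is the vector space dual $X_{t't}^*$.
\item There are subspaces $Z_{s's}\subseteq e_{s'}Me_s$ such that the module
\[
\widehat L_s=\bigoplus_{s'}BZ_{s's}\cong\bigoplus_{s'}Be_{s'}\otimes Z_{s's}
\]
contains $Le_s$ and has the same sink part. Restriction identifies $Z_{s's}^*=\Hom_B(\widehat L_s,Be_{s'})$ with $Y_{ss'}$.
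\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $0\neq l\in e_jLe_t$, where $j$ is not a sink. By Theorem \ref{monotone}, the values of a homomorphism $f:Le_t\to Be_{s'}$ on the spaces $X_{t't}$ can be prescribed at will.

In case (b), choose $b\in e_{t'}Be_j$ with $bl\neq0$, and then $s'$ as in (b). Some $f$ has $f(bl)\neq0$, although $f(l)\in e_jBe_{s'}=0$. This is a contradiction.

In case (a), $j$ is a source and $Bl\cong Be_j$. Since $\Gamma_B$ is connected and is not a single edge, there are distinct edges $\beta,\beta_1$ with a common end and with $s(\beta)=j$. If $s(\beta_1)=j$, prescribe $f(\beta l)=\beta$ and $f(\beta_1l)=0$, which is incompatible with $f(l)\in\field e_j$. Otherwise $t(\beta_1)=t(\beta)$. Prescribe $f(\beta l)=\beta_1$, which is incompatible with $f(l)\in e_jBe_{s(\beta_1)}=0$.

(2) Our hypotheses also hold for $A^{op}$ and $B^{op}$, with $M$ and $N$ interchanged. The role of $L$ is then played by
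\[
L'=\{(1\otimes g)(\xi)\mid g\in\Hom_B(M,B)\}\subseteq N,
\]
and (1) gives $e_sL'=\bigoplus_{s'}e_sL'e_{s'}$. Using a dual basis of ${}_BM$, we may therefore write
\[
e_s\xi=\xi e_s=\sum_rn_r\otimes m_r,\qquad n_r\in e_sNe_{s'_r},\quad m_r\in e_{s'_r}Me_s.
\]
In a shortest such expression the $n_r$ are linearly independent, and so are the $m_r$. Let $Z_{s's}$ be the span of the $m_r$ with $s'_r=s'$. The description of $\widehat L_s$ follows from Lemma \ref{torsionless}(3).

Since $\theta(f)e_s=\sum_rf(n_r)m_r$, we have $Le_s\subseteq\widehat L_s$. By \eqref{identify}, the $r$th coordinate map of $\widehat L_s$ restricts to $n_r$. So $Z_{s's}^*\to Y_{ss'}$ is injective, and the bijectivity of \eqref{first} gives
\[
\dim e_{t'}Le_s\leq\sum_{s'}(G_B)_{t's'}\dim Z_{s's}\leq\sum_{s'}(G_B)_{t's'}\dim Y_{ss'}=\dim e_{t'}Le_s.
\]
Both inequalities are equalities, which proves (2).
\end{proof}

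We now have two decompositions
\begin{equation}\label{twodec}
e_{t'}Le_s=\bigoplus_{s(\alpha)=s}X_{t't(\alpha)}\,\alpha=\bigoplus_{t(\beta)=t'}\beta Z_{s(\beta)s}.
\end{equation}
They define linear maps $\psi_{\alpha\beta}:X_{t(\beta)t(\alpha)}\to Z_{s(\beta)s(\alpha)}$, and $\varphi_{\beta\alpha}$ in the opposite direction, by
\[
x\alpha=\sum_\beta\beta\,\psi_{\alpha\beta}(x),\qquad\beta z=\sum_\alpha\varphi_{\beta\alpha}(z)\,\alpha.
\]
The $\psi_{\alpha\beta}$ can be arranged in block matrices in two ways:
\[
\Psi_{t's}:\bigoplus_{s(\alpha)=s}X_{t't(\alpha)}\to\bigoplus_{t(\beta)=t'}Z_{s(\beta)s},\qquad
\widetilde\Psi_{s't}:\bigoplus_{s(\beta)=s'}X_{t(\beta)t}\to\bigoplus_{t(\alpha)=t}Z_{s's(\alpha)}.
\]
Both are bijective. Indeed, the inverse of the first has blocks $\varphi_{\beta\alpha}$, and the second is the transpose of the composite map \eqref{second}.

Next we use $E$. Define endomorphisms $\rho$ of each $X_{t't}$ and $\sigma$ of each $Z_{s's}$ by
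\begin{equation}\label{rhosigma}
E(\lambda\otimes x)=\lambda(\rho x)\,e_t,\qquad E(y\otimes z)=y(\sigma z)\,e_s,
\end{equation}
for $x\in X_{t't}$, $\lambda\in X_{t't}^*$, $z\in Z_{s's}$ and $y\in Z_{s's}^*$.

\begin{lemma}\label{relation}
For every $t$ we have $\sum_{t'}\tr(\rho|X_{t't})=1$. If $t(\alpha)=t(\alpha_1)$ and $z\in Z_{s's(\alpha_1)}$, then
\begin{equation}\label{frobrel}
\sum_{s(\beta)=s'}\psi_{\alpha\beta}\,\rho\,\varphi_{\beta\alpha_1}(z)=
\begin{cases}\sigma z&\text{if }\alpha=\alpha_1,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{identify} and Lemma \ref{ends}(1), $\xi e_t=\sum_r\lambda_r\otimes x_r$, where $x_r$ and $\lambda_r$ run through dual bases of the spaces $X_{t't}$ and $X_{t't}^*$. Applying $E$ gives the first assertion.

For $y\in Z_{s's(\alpha)}^*$ we have $\alpha y=\sum_{s(\beta)=s'}(y\circ\psi_{\alpha\beta})\beta$ in $L^\vee$. Hence
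\[
\alpha E(y\otimes z)=\sum_\beta E\bigl(y\circ\psi_{\alpha\beta}\otimes\beta z\bigr)
=\sum_{\beta,\alpha_2}E\bigl(y\circ\psi_{\alpha\beta}\otimes\varphi_{\beta\alpha_2}(z)\bigr)\,\alpha_2.
\]
Comparing the coefficients of $\alpha_1$ gives \eqref{frobrel}.
\end{proof}

For families $X'$ and $Z'$ of subspaces of the $X_{t't}$ and the $Z_{s's}$, put
\[
|X'|=\sum\omega_{t'}\omega_t\dim X'_{t't},\qquad|Z'|=\sum\omega_{s'}\omega_s\dim Z'_{s's}.
\]
Call $(X',Z')$ \emph{closed} if all the maps $\Psi_{t's}$ and $\widetilde\Psi_{s't}$ restrict to bijections $\bigoplus X'\to\bigoplus Z'$. For either family of maps, the weighted dimensions of these subspaces add up to $\delta|X'|$ and $\delta|Z'|$. So the pair is closed as soon as $|X'|=|Z'|$ and the $\psi_{\alpha\beta}$ map $X'$ into $Z'$. The same count gives the following fact.
\begin{itemize}
\item[$(*)$] If $\Psi(\bigoplus X')\supseteq\bigoplus Z'$ for all the maps $\Psi$, then $|Z'|\leq|X'|$, and in case of equality $(X',Z')$ is closed. The same holds with $\widetilde\Psi$ in place of $\Psi$.
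\end{itemize}

The maps $\rho$ and $\sigma$ need not commute with the $\psi_{\alpha\beta}$. Nevertheless, their Fitting decompositions are respected.

\begin{proposition}\label{fitting}
Let $X=X^\circ\oplus X^\bullet$ and $Z=Z^\circ\oplus Z^\bullet$ be the Fitting decompositions, with $\rho,\sigma$ bijective on $X^\circ,Z^\circ$ and nilpotent on $X^\bullet,Z^\bullet$. Then $(X^\circ,Z^\circ)$ and $(X^\bullet,Z^\bullet)$ are closed, and $\sum_{t'}\tr(\rho|X^\circ_{t't})=1$ for every $t$.
\end{proposition}

\begin{proof}
We show by induction on $m\geq0$ that $(\ker\rho^m,\ker\sigma^m)$ and $(\im\rho^m,\im\sigma^m)$ are closed. This is clear for $m=0$. Assume it for $m$. Equation \eqref{frobrel} says that $\widetilde\Psi$ sends the vector $(\rho\varphi_{\beta\alpha_1}z)_\beta$ to $\sigma z$, placed in the summand indexed by $\alpha_1$.

If $z\in\ker\sigma^{m+1}$, then $\sigma z\in\ker\sigma^m$, so every $\rho\varphi_{\beta\alpha_1}z$ lies in $\ker\rho^m$. Thus the $\varphi_{\beta\alpha}$ map $\ker\sigma^{m+1}$ into $\ker\rho^{m+1}$, and $(*)$ gives
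\[
|\ker\sigma^{m+1}|\leq|\ker\rho^{m+1}|.
\]
If $z\in\im\sigma^m$, then every $\varphi_{\beta\alpha_1}z$ lies in $\im\rho^m$. Thus $\widetilde\Psi(\bigoplus\im\rho^{m+1})\supseteq\bigoplus\im\sigma^{m+1}$, and $(*)$ gives
\[
|\im\sigma^{m+1}|\leq|\im\rho^{m+1}|.
\]
The sum of these two inequalities is the equality $|Z|=|X|$. So both are equalities, and $(*)$ completes the induction. The last assertion follows from Lemma \ref{relation}.
\end{proof}

\begin{theorem}\label{bipartite}
Separably equivalent connected bipartite algebras are symmetrically separably equivalent.
\end{theorem}

\begin{proof}
The two algebras $A$ and $B$ have the same index. If it is $1$, both graphs are single edges and $A\cong B$. Otherwise condition (a) holds. By Proposition \ref{fitting},
\[
M^\circ=\bigoplus X^\circ_{t't}\oplus\bigoplus BZ^\circ_{s's}
\]
is a subbimodule of $M$, as is its analogue $M^\bullet$, and $L\subseteq M^\circ\oplus M^\bullet$. The image of the projection $L\to M^\circ$ contains the sink part of $M^\circ$. Hence composition with this projection embeds $N^\circ=\Hom_B(M^\circ,B)$ in $L^\vee\subseteq N$. As $A$ and $B$ are hereditary, $M^\circ$ and $N^\circ$ are projective on both sides.

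The map $E$ induces a bimodule map $E^\circ:N^\circ\otimes_BM^\circ\to A$. It sends the $A$-central element which represents the identity of $M^\circ$ to the centre of $A$, which is $\field$. By Proposition \ref{fitting}, this scalar is $1$. So $A$ is a summand of $N^\circ\otimes_BM^\circ$.

We claim that the induced bimodule map $N^\circ\to\Hom_A(M^\circ,A)$ is bijective. For a sink $t'$ we have $e_{t'}M^\circ\cong\bigoplus_tX^\circ_{t't}\otimes e_tA$, because $\Psi$ restricts to a bijection. Thus $N^\circ e_{t'}$ and $\Hom_A(e_{t'}M^\circ,A)$ are both $\bigoplus_t(X^\circ_{t't})^*$, and the map between them is the transpose of $\rho$. For a source $s'$ we have $N^\circ e_{s'}\cong\bigoplus_sAe_s\otimes(Z^\circ_{s's})^*$, because $\widetilde\Psi$ restricts to a bijection. The module $\Hom_A(e_{s'}M^\circ,A)$ has the same description, and the map is induced by the transpose of $\sigma$. This proves the claim, so $M^\circ$ is a Frobenius bimodule.

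The division of $A$ by $B$ gives in the same way a Frobenius $A$-$B$-bimodule $M_1^\circ$, with dual $N_1^\circ$, such that $B$ is a summand of $N_1^\circ\otimes_AM_1^\circ$. The Frobenius bimodule $M^\circ\oplus N_1^\circ$ and its dual $N^\circ\oplus M_1^\circ$ provide the required equivalence.
\end{proof}

Under an irreducibility assumption, the question of Caenepeel and Kadison has a positive answer for these algebras.

\begin{corollary}\label{irreducible}
Let $A$ and $B$ be connected bipartite algebras with $\ind(A)>1$, and let $C$ be Morita equivalent to $B$. A biseparable extension $A\subseteq C$ is Frobenius if the centralizer of $A$ in $C$ is a local ring.
\end{corollary}

\begin{proof}
Write $B=eCe$ with $CeC=C$. Take $M=eC$, $N=Ce$ and $\xi=1\in C\cong N\otimes_BM$. Then $L=M$, so $M=M^\circ\oplus M^\bullet$. The endomorphism ring of the bimodule $M$ is the opposite of the centralizer, so $M$ is indecomposable and $M=M^\circ$. By Morita equivalence, ${}_CC_A$ is a Frobenius bimodule, that is, the extension is Frobenius.
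\end{proof}

\section{Twisting incidence algebras}\label{sec:twist}

Fix $n\geq4$, and let $a,b$ range over $\{1,\dots,n\}$. A \emph{cell} is a set $\{a\}\times\{b\}$ with $a\leq b$. A \emph{rectangle} is a set $S\times T\subseteq\{1,\dots,n\}^2$ with $|S|=2$ and $|T|=3$. Let $\cR$ be a set consisting of all the cells and some rectangles, and write $R=S_R\times T_R$ for its members. A \emph{twist} $c$ assigns to each $R\in\cR$ a function $c_R:R\to\field^\times$, with $c_R=1$ for cells.

The algebra $\Lambda(\cR,c)$ has sources $s_1,\dots,s_n$, sinks $t_1,\dots,t_n$, and one further vertex for each $R\in\cR$. It has a basis formed by the idempotents of these vertices and by the paths
\[
p_{Ra}:s_a\to R\quad(a\in S_R),\qquad q_{bR}:R\to t_b\quad(b\in T_R),\qquad\gamma_{ba}:s_a\to t_b\quad(\text{all }a,b).
\]
Here a path $i\to j$ is an element of $e_j\Lambda e_i$. The only nonzero products of two of these paths are
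\[
q_{bR}\,p_{Ra}=c_R(a,b)\,\gamma_{ba}.
\]
Thus $\Lambda(\cR,1)$ is the incidence algebra of a poset. Each $\Lambda(\cR,c)$ is admissible, satisfies condition (b), and has radical cube zero and global dimension at most two. Its graph is the complete bipartite graph $K_{n,n}$, so its index is $n^2$.

\begin{definition}
A \emph{solution} of $(\cR,c)$ of size $h\geq1$ is a family of matrices $g_{ba}\in\GL_h(\field)$ such that, for each $R\in\cR$, there are $U_{Ra},V_{bR}\in\GL_h(\field)$ with
\begin{equation}\label{solution}
g_{ba}=c_R(a,b)\,V_{bR}U_{Ra}\qquad((a,b)\in R).
\end{equation}
\end{definition}

The cells impose no condition on a solution. Their purpose is to prevent bimodules from mixing the vertices. For the rest of the section, $A=\Lambda(\cR,1)$ and $B=\Lambda(\cR,c)$.

\begin{proposition}\label{construct}
If $(\cR,c)$ has a solution of size $h$, with $h\neq0$ in $\field$, then $M_h(B)$ is a biseparable Frobenius extension of $A$.
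\end{proposition}

\begin{proof}
To each basis element $v$ attach a matrix $m_v$: the identity if $v$ is an idempotent, and $U_{Ra}$, $V_{bR}$, $g_{ba}$ if $v$ is $p_{Ra}$, $q_{bR}$, $\gamma_{ba}$, respectively. By \eqref{solution}, $v\mapsto m_v\otimes v$ embeds $A$ as a subalgebra of $M_h(\field)\otimes B=M_h(B)$. Define
\[
F:M_h(B)\to A,\qquad F(m\otimes v)=h^{-1}\tr(m_v^{-1}m)\,v.
\]
By \eqref{solution} and the cyclic property of the trace, $F$ is an $A$-bimodule map. Since $F(1)=1$, the extension is split. Let $\mathsf e_{ij}$ be the matrix units, and put $x_{ij}=h\,\mathsf e_{ij}\otimes1$ and $y_{ij}=\mathsf e_{ji}\otimes1$. The identities
\[
\sum_{i,j}\tr(m_v^{-1}\mathsf e_{ji}m)\,\mathsf e_{ij}m_v=m=\sum_{i,j}\tr(m_v^{-1}m\,\mathsf e_{ij})\,m_v\mathsf e_{ji}
\]
give \eqref{dualbases}. So the extension is Frobenius, and in particular projective on both sides. It is separable because $\sum x_{ij}y_{ij}=h^2$.
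\end{proof}

In the other direction, the weakest of our relations is enough to produce a solution.

\begin{theorem}\label{extract}
If $A$ separably divides $B$, then $(\cR,c)$ has a solution.
\end{theorem}

\begin{proof}
The results of section \ref{sec:frob} apply. We write $X_{b'b}$ for $X_{t_{b'}t_b}$ and $Z_{a'a}$ for $Z_{s_{a'}s_a}$, and we put $X^\circ_b=\bigoplus_{b'}X^\circ_{b'b}$ and $Z^\circ_a=\bigoplus_{a'}Z^\circ_{a'a}$.

Consider the $n\times n$ matrices $(\dim X^\circ_{b'b})$ and $(\dim Z^\circ_{a'a})$. Since $(X^\circ,Z^\circ)$ is closed and the graphs are complete, each row sum of either matrix equals each column sum of the other. Hence all row and column sums have the same value $h$, and $h\geq1$ by Proposition \ref{fitting}.

Let $\pi_a:\widehat L_{s_a}\to BZ^\circ_a$ be the projection along $\bigoplus_{a'}BZ^\bullet_{a'a}$. In terms of \eqref{twodec}, it fixes the spaces $X^\circ_{b'b}\gamma_{ba}$ and kills the spaces $X^\bullet_{b'b}\gamma_{ba}$. For $R\in\cR$ and $a\in S_R$, define the $B$-linear map
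\[
f_{Ra}:Le_R\to BZ^\circ_a,\qquad l\mapsto\pi_a(l\,p_{Ra}).
\]

\emph{Step 1. The image of $f_{Ra}$ has sink part $\bigoplus_{b\in T_R}X^\circ_b\gamma_{ba}$, and it is generated by its components at vertices which are not sinks.}

By Lemma \ref{torsionless}(3), $\bigoplus_tX_{t't}\otimes e_tA$ is a summand of $e_{t'}L$. A complement has no component at any source, because the maps \eqref{first} are bijective. So it vanishes, by Lemma \ref{torsionless}(1) for $A^{op}$. The sink part of $Le_R$ is therefore
\begin{equation}\label{sinkpart}
\bigoplus_{b\in T_R}\bigoplus_{b'}X_{b'b}\,q_{bR},
\end{equation}
which gives the first assertion.

Let $x\in X_{b'b}$ with $b\in T_R$, and let $\lambda\in\Hom_B(Le_R,Be_{t_{b'}})$. Then $E(\lambda\otimes x)\in e_RAe_{t_b}=0$, so $E(q_{bR}\lambda\otimes x)=0$. By \eqref{rhosigma}, this means that $\lambda(\rho(x)q_{bR})=0$. As $Be_{t_{b'}}$ is the simple module at $t_{b'}$ and $\lambda$ is arbitrary, $\rho(x)q_{bR}\in J_BLe_R$. Since $X^\circ\subseteq\im\rho$, the sink part of the image of $f_{Ra}$ lies in the radical of that image. This proves the second assertion.

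\emph{Step 2. If $a\leq b$, there are bases $z_1,\dots,z_h$ of $Z^\circ_a$ and $x_1,\dots,x_h$ of $X^\circ_b$ such that}
\begin{equation}\label{cells}
z_r\in Z^\circ_{a_ra},\qquad x_r\in X^\circ_{b_rb},\qquad a_r\leq b_r,\qquad\gamma_{b_ra_r}z_r=x_r\gamma_{ba}.
\end{equation}

Let $D$ be the image of $f_{Ra}$ for the cell $R=\{a\}\times\{b\}$. Its sink part $X^\circ_b\gamma_{ba}$ has dimension $h$. Let $W=\bigoplus_{a'}W_{a'}$ be a proper subspace of $Z^\circ_a$, with $W_{a'}\subseteq Z^\circ_{a'a}$. Then $D\not\subseteq BW$. Otherwise the maps $\psi_{\gamma_{ba}\beta}$ would send $X^\circ$ into $W$, contradicting the surjectivity of the restrictions of $\widetilde\Psi$.

By Step 1 there is some $d\in e_jD\setminus BW$ with $j$ not a sink. Let $S_j$ and $T_j$ index the sources and the sinks joined to $j$ by a possibly trivial path. The pair $(|S_j|,|T_j|)$ is $(1,n)$ if $j$ is a source, $(2,3)$ if $j$ is a rectangle, and $(1,1)$ if $j$ is a cell. We can write
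\[
d=\sum_{a'\in S_j}v_{a'}w_{a'},
\]
where $v_{a'}$ is the basis element from $s_{a'}$ to $j$, $w_{a'}\in Z^\circ_{a'a}$, and some $w_{a'}\notin W$. For each $b'\in T_j$, the path $j\to t_{b'}$ sends $d$ to a combination of the $\gamma_{b'a'}w_{a'}$ with nonzero coefficients, which is not in $BW$. So adjoining the $w_{a'}$ to $W$ increases $\dim W$ by at most $|S_j|$, and it increases the dimension of the sink part of $D\cap BW$ by at least $|T_j|$.

Start with $W=0$ and repeat this until $W=Z^\circ_a$. Both dimensions grow from $0$ to $h$. Hence every vertex $j$ used is a cell, and there are exactly $h$ steps. The vectors adjoined form a basis $z_1,\dots,z_h$. If $\{a_r\}\times\{b_r\}$ is the cell used at step $r$, the elements $\gamma_{b_ra_r}z_r$ form a basis of $X^\circ_b\gamma_{ba}$. This proves \eqref{cells}.

\emph{Step 3. We have $Z^\circ_{a'a}=0$ for $a'\neq a$, and $X^\circ_{b'b}=0$ for $b'\neq b$.}

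Fix $a,a'$ with $m=\dim Z^\circ_{a'a}>0$. For each of the $n-a+1$ indices $b\geq a$, Step 2 gives a basis of $Z^\circ_{a'a}$. Each of its members $z$ carries a label $b'\geq a'$ such that $\gamma_{b'a'}z\in X^\circ_{b'b}\gamma_{ba}$. For fixed $b'$, these subspaces are independent as $b$ varies, by \eqref{twodec}. So the vectors labelled $b'$, taken from all these bases together, are linearly independent. It follows that
\[
(n-a+1)\,m\leq(n-a'+1)\,m,
\]
that is, $a'\leq a$. A nonnegative triangular matrix whose row and column sums are all equal is diagonal. This proves the assertion for $Z^\circ$.

Now use Step 2 with $a=b$. All the $a_r$ are then equal to $b$, so $b_r\geq b$. Hence $(\dim X^\circ_{b'b})$ is triangular too, and therefore diagonal.

Consequently there are isomorphisms $\psi_{ab}:X^\circ_b\to Z^\circ_a$, for all $a$ and $b$, with
\[
x\gamma_{ba}=\gamma_{ba}\psi_{ab}(x).
\]

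\emph{Step 4. The maps $\psi_{ab}$ give a solution.}

Let $R=\{a,a'\}\times T$ be a rectangle in $\cR$. The maps $f_{Ra}$ and $f_{Ra'}$ have the same kernel on the sink part \eqref{sinkpart}. By Lemma \ref{torsionless}(1) each of them vanishes on the kernel of the other, so they have the same kernel $K$. The module $D=Le_R/K$ thus embeds both in $Be_{s_a}\otimes Z^\circ_a$ and in $Be_{s_{a'}}\otimes Z^\circ_{a'}$. Its component at $t_b$ is a copy of $X^\circ_bq_{bR}$ for $b\in T$, and is zero for $b\notin T$.

Suppose that $e_jD\neq0$ and $j$ is not a sink. The two embeddings show that $S_j\supseteq\{a,a'\}$, so $j$ is a rectangle. Multiplication by $q_{bj}$ is injective on $e_jD$ for $b\in T_j$, so $T_j\subseteq T$. Hence $j=R$. By Step 1, multiplication by $q_{bR}$ is now a bijection $e_RD\to e_{t_b}D$ for each $b\in T$.

Define an isomorphism $V_b:X^\circ_b\to e_RD$ and a linear map $U_a:e_RD\to Z^\circ_a$ by
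\[
q_{bR}V_b(x)=xq_{bR}+K,\qquad f_{Ra}(d)=p_{Ra}U_a(d).
\]
Since $A$ is untwisted,
\[
\gamma_{ba}\psi_{ab}(x)=x\gamma_{ba}=f_{Ra}(xq_{bR})=q_{bR}\,p_{Ra}U_aV_b(x)=c_R(a,b)\,\gamma_{ba}U_aV_b(x).
\]
So $\psi_{ab}=c_R(a,b)U_aV_b$, and $U_a$ is bijective. The same holds for $a'$, with the same maps $V_b$. Choose bases, and let $g_{ba}$ be the transpose of the matrix of $\psi_{ab}$. Then \eqref{solution} holds.
\end{proof}

\section{An answer to the decision problem}\label{sec:answer}

We first show that rectangles can express arbitrary multiplicative equations.

\begin{lemma}\label{encode}
Consider finitely many equations $w_r(y_1,\dots,y_m)=\varepsilon_r$, where the $w_r$ are group words and $\varepsilon_r\in\field^\times$. One can effectively construct a pair $(\cR,c)$ which has a solution of size $h$ if and only if the equations can be solved in $\GL_h(\field)$. The set $\cR$ depends only on the words, and the values of $c$ are $1$ and the $\varepsilon_r$.
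\end{lemma}

\begin{proof}
For matrices $g_{ba}$, put $\tau_b(a,a')=g_{ba}^{-1}g_{ba'}$. If $a\neq a'$ and $b\neq b'$, the constraint
\[
\tau_b(a,a')=\varepsilon\,\tau_{b'}(a,a')
\]
can be imposed by a rectangle $R=\{a,a'\}\times\{b,b',b''\}$. Here $b''$ is a new index used nowhere else, $c_R(a',b)=\varepsilon$, and the other values of $c_R$ are $1$. Indeed, \eqref{solution} implies the constraint, and the converse follows by choosing $g_{b''a}=g_{b'a}$ and $g_{b''a'}=g_{b'a'}$. Unused indices can be added until both index sets have the same size $n\geq4$. So it suffices to express the equations by constraints of this form.

By inserting $y_1y_1^{-1}$, we may assume that $w_r$ has length $l_r\geq2$. As indices $a$ we use $o$, $o'$ and $a_{rj}$, with $j\in\mathbb Z/l_r$. As indices $b$ we use $*$, one index $b_i$ for each variable, one index $b^r$ for each equation, and indices $b_{rj}$. Suppose that the $j$th letter of $w_r$ is $y_i^{\pm1}$. Let $(o_1,o_2)$ be $(o,o')$ if the exponent is $1$, and $(o',o)$ otherwise. With $b=b_{rj}$, impose
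\begin{gather*}
\tau_b(o,o')=\tau_{b_i}(o,o'),\qquad
\tau_b(a_{r,j-1},o_1)=\tau_*(a_{r,j-1},o_1),\qquad
\tau_b(o_2,a_{rj})=\tau_*(o_2,a_{rj}),\\
\tau_b(a_{r,j-1},a_{rj})=\varepsilon_{rj}\,\tau_{b^r}(a_{r,j-1},a_{rj}),
\end{gather*}
where $\varepsilon_{rj}=\varepsilon_r$ for the last letter and $\varepsilon_{rj}=1$ for the others.

Suppose that these constraints hold. Replacing $g_{ba}$ by $g_{ba}g_{*a}^{-1}$, we may assume that $\tau_*=1$. Put $y_i=\tau_{b_i}(o,o')$. The first three constraints show that $\tau_{b_{rj}}(a_{r,j-1},a_{rj})$ is the value of the $j$th letter of $w_r$. The product of the fourth constraints over $j$ gives $w_r=\varepsilon_r$.

Conversely, let the $y_i$ solve the equations. Put $g_{b_io'}=y_i$. For $b=b_{rj}$ as above, put $g_{bo}=1$, $g_{bo'}=y_i$, $g_{ba_{r,j-1}}=g_{bo_1}$ and $g_{ba_{rj}}=g_{bo_2}$. For $0\leq j<l_r$, let $g_{b^ra_{rj}}$ be the product of the first $j$ letters of $w_r$. With the remaining matrices on these indices equal to $1$, all the constraints hold.
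\end{proof}

\begin{example}
The single equation $y_1y_2y_1^{-1}y_2^{-1}=\varepsilon$ yields a family of algebras $\Lambda_\varepsilon$, for $\varepsilon\in\field^\times$. A solution of size $h$ forces $\varepsilon^h=1$, by taking determinants. If $\varepsilon$ has finite order $h$, then $h\neq0$ in $\field$, and the clock and shift matrices give a solution of size $h$. So $\Lambda_\varepsilon$ is separably equivalent to $\Lambda_1$ if and only if $\varepsilon$ is a root of unity.
\end{example}

Say that a word \emph{survives} in a group if its image in some finite quotient is not trivial. We need two published results. The first is Malcev's theorem \cite{Mal} that finitely generated linear groups over a field are residually finite. The second is the following one.

\begin{theorem}[{\cite{Slo}, \cite[Theorem 2.1]{BW}}]\label{slobodskoi}
There is a finitely presented group $G$ such that the set of words in its generators which survive in $G$ is not recursive.
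\end{theorem}

Fix a finite presentation of $G$. Let $\field_0$ be the prime field of $\field$. Put $\ell=3$ if the characteristic is $2$, and $\ell=2$ otherwise. Let $\varepsilon$ be a primitive $\ell$th root of unity and $\field_1=\field_0(\varepsilon)$. For a word $w$, let $\Sigma_w$ be the system formed by the defining relations of $G$ and the equation
\begin{equation}\label{detector}
\prod_{i=1}^{2(\ell-1)}z_i\,[x_i,w]\,z_i^{-1}=\varepsilon,
\end{equation}
where the $x_i,z_i$ are new variables and $[x,w]=xwx^{-1}w^{-1}$.

\begin{lemma}\label{survive}
If $\Sigma_w$ has a solution in invertible matrices over some extension of $\field_1$, then $w$ survives. If $w$ survives, then $\Sigma_w$ has a solution in $\GL_h(\field_1)$ for some $h$ with $h\neq0$ in $\field_1$.
\end{lemma}

\begin{proof}
A solution gives a linear representation of $G$. In it $w\neq1$, because $\varepsilon\neq1$. So Malcev's theorem proves the first statement.

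Suppose that $w\neq1$ in a finite quotient $Q$, and put $d=6\ell|Q|$. Since $\ell\neq0$ in $\field_1$, we may choose $h\in\{d,d+\ell\}$ with $h\neq0$ in $\field_1$. Let $G$ act by permutation matrices on $6\ell$ copies of $Q$ together with $h-d$ fixed points. The permutation $w$ moves $d$ points, so there are $d/3$ disjoint pairs of the form $\{v,wv\}$ with $v\neq wv$.

Choose $k\leq d/3$ of these pairs. Let $x$ be the diagonal matrix with entry $\varepsilon$ at their first points and $1$ elsewhere. Then $[x,w]$ is diagonal, with $k$ entries $\varepsilon$, another $k$ entries $\varepsilon^{-1}$, and all remaining entries $1$. Conjugation by a permutation matrix puts these entries in any positions we wish.

Now divide the $h$ coordinates into $\ell$ blocks of equal size. For $1\leq j<\ell$, let $\Delta_j$ be the diagonal matrix equal to $\varepsilon$ on the $j$th block, to $\varepsilon^{-1}$ on the last block, and to $1$ elsewhere. Then $\Delta_1\cdots\Delta_{\ell-1}=\varepsilon$. Since $h/\ell\leq6|Q|+1\leq2d/3$, each $\Delta_j$ is a product of two matrices of the form $z[x,w]z^{-1}$. This solves \eqref{detector}.
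\end{proof}

We can now answer Problem \ref{problem}.

\begin{theorem}\label{main}
Let $\field$ be any field. From a word $w$ in the generators of $G$ one can effectively construct finite dimensional $\field$-algebras $A_w$ and $B_w$, with structure constants in the prime field, radical cube zero and global dimension at most two, such that the following statements are equivalent.
\begin{enumerate}
\item The word $w$ survives in $G$.
\item Some matrix ring $M_h(B_w)$ is a biseparable Frobenius extension of $A_w$.
\item Some matrix ring $M_h(B_w)$ is a biseparable extension of $A_w$.
\item $A_w$ and $B_w$ are symmetrically separably equivalent.
\item $A_w$ and $B_w$ are separably equivalent.
\item $A_w$ separably divides $B_w$.
\end{enumerate}
Consequently, each of the relations (2)--(6) between finite dimensional $\field$-algebras is undecidable.
\end{theorem}

\begin{proof}
Apply Lemma \ref{encode} to $\Sigma_w$ over $\field_1$, and form the $\field_1$-algebras $\Lambda(\cR,1)$ and $\Lambda(\cR,c)$. Set
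\[
A_w=\field\otimes_{\field_0}\Lambda(\cR,1),\qquad B_w=\field\otimes_{\field_0}\Lambda(\cR,c).
\]
As $\field_1$ is separable over $\field_0$, these algebras have radical cube zero and global dimension at most two.

Lemmas \ref{survive} and \ref{encode} and Proposition \ref{construct}, followed by extension of scalars, show that (1) implies (2). As recalled in section \ref{sec:prelim}, (2) implies (3) and (4), each of these implies (5), and (5) implies (6).

Assume (6), and extend scalars to the algebraic closure $\overline\field$. Then $A_w$ becomes a product of one or two copies of the $\overline\field$-algebra $A=\Lambda(\cR,1)$. Likewise, $B_w$ becomes the product of the $\overline\field$-algebras $B_\iota=\Lambda(\cR,\iota c)$, over the embeddings $\iota:\field_1\to\overline\field$. Cutting the bimodules by central idempotents, we find that $A$ is a summand of $\bigoplus_\iota N_\iota\otimes_{B_\iota}M_\iota$, where $M_\iota$ and $N_\iota$ are projective on both sides. The bimodule $A$ is indecomposable, so by the Krull--Schmidt theorem $A$ separably divides some $B_\iota$. By Theorem \ref{extract} and Lemma \ref{encode}, $\Sigma_w$ has a solution over $\overline\field$, regarded as an extension of $\field_1$ through $\iota$. Lemma \ref{survive} gives (1).

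The last assertion follows from Theorem \ref{slobodskoi}.
\end{proof}

\begin{remark}
Over an algebraically closed field, the existence of a separable equivalence with bimodules of bounded dimension is a first order statement, and so it is decidable. Hence no computable function of $\dim A$ and $\dim B$ bounds the dimension of the smallest bimodules linking two separably equivalent algebras. In contrast, a Morita equivalence is given by bimodules of dimension at most $\dim A\cdot\dim B$, so Morita equivalence is decidable over such a field.
\end{remark}

For symmetric algebras, every bimodule which is projective on both sides is Frobenius \cite[\S5]{K19}. This is also the setting of the applications to blocks of finite groups.

\begin{problem}
Is separable equivalence undecidable within the class of symmetric algebras?
\end{problem}

Our argument does not reach this case. It relies on simple projective modules, and a connected self-injective algebra has none unless it is simple.

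\end{document}
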